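# A short proof of the heat kernel formula for the asymmetric quantum Rabi model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes-Bustos expressed the heat kernel of the asymmetric quantum Rabi model as an explicit, uniformly convergent series of integrals over simplices. His proof takes the limit of a Trotter product by Fourier analysis on the groups $\mathbb Z_2^k$, and it builds on the hundred-page treatment of the symmetric model by Reyes-Bustos and Wakayama. We give a short, self-contained proof. The series is the Dyson expansion in the level splitting, and each term reduces to Mehler's formula by one translation of the integration variables.

## 1. Introduction

### The theorem

Let $a=(x+\partial_x)/\sqrt2$ and $h=a^\dagger a=\frac12(-\partial_x^2+x^2-1)$. For real $g,\Delta,\epsilon$, the asymmetric quantum Rabi Hamiltonian on $L^2(\mathbb R;\mathbb C^2)$ is

$$
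H=a^\dagger a+g(a+a^\dagger)\sigma_x+\epsilon\sigma_x+\Delta\sigma_z,
\qquad
\sigma_x=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

Apart from basic real and functional analysis, the only result we quote is **Mehler's formula** (see e.g. [10]). It says that for $t>0$ the operator $e^{-th}$ has the integral kernel

$$
M_t(x,y)=\frac{e^{-S_t(x,y)}}{\sqrt{\pi(1-e^{-2t})}},
\qquad
S_t(x,y)=\frac{(x^2+y^2)\cosh t-2xy}{2\sinh t}.
$$

In particular, $\int_{\mathbb R}M_t(x,z)M_{t'}(z,y)\,dz=M_{t+t'}(x,y)$.

Let $\Sigma_n=\{0\le\mu_1\le\dots\le\mu_n\le1\}$. This simplex has volume $1/n!$, with $\Sigma_0$ a point of mass one. For $\mu\in\Sigma_n$ put $t_j=t\mu_j$, $t_0=0$ and $t_{n+1}=t$. Let $\chi_n=\frac12(1+(-1)^n)$, and define

$$
\begin{aligned}
\theta_n={}&\frac{2\sqrt2\,g}{\sinh t}(x\cosh t-y)(1-\chi_n)-\sqrt2\,g\,(x-y)\coth\frac t2\\
&+\frac{2\sqrt2\,g}{\sinh t}\sum_{j=0}^n(-1)^{n-j}\bigl(x\cosh(t-t_j)-y\cosh t_j\bigr),\\[4pt]
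\xi_n={}&-\frac{4g^2}{\sinh t}\bigl(\cosh(t-t_n)-1\bigr)\sum_{j=0}^n(-1)^{n-j}\cosh t_j\\
&-\frac{4g^2}{\sinh t}\sum_{\substack{0\le j<k\le n-1\\ k-j\text{ odd}}}\bigl(\cosh t_{j+1}-\cosh t_j\bigr)\bigl(\cosh(t-t_k)-\cosh(t-t_{k+1})\bigr),\\[4pt]
\eta_n={}&-2\sum_{j=1}^n(-1)^{n-j}t_j .
\end{aligned}
$$

These are the functions $\theta_\lambda,\xi_\lambda,\eta_\lambda$ of [1] with $\lambda=n$, written with hyperbolic functions in place of exponentials. We abbreviate

$$
\Phi_n=\theta_n+\epsilon(\eta_n+t),
\qquad
Q_n=-2g^2\Bigl(\coth\frac t2\Bigr)^{(-1)^n}+4g^2\chi_n\frac{\cosh(t-t_n)}{\sinh t}+\xi_n .
$$

**Theorem 1.** *For all real $g,\Delta,\epsilon$ and all $t>0$, the operator $e^{-tH}$ has the continuous integral kernel*

$$
K(x,y,t)=e^{g^2t}M_t(x,y)\sum_{n=0}^\infty(t\Delta)^n\int_{\Sigma_n}e^{Q_n}
\begin{pmatrix}(-1)^n\cosh\Phi_n&(-1)^{n+1}\sinh\Phi_n\\-\sinh\Phi_n&\cosh\Phi_n\end{pmatrix}d\mu .
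\tag{1}
$$

*The $n$-th term, including the prefactor $e^{g^2t}M_t$, has matrix norm at most $B_t(x,y)\,(t|\Delta|)^n/n!$, where*

$$
B_t(x,y)=\frac{e^{(g^2+|\epsilon|)t}}{\sqrt{\pi(1-e^{-2t})}}
\exp\Bigl(-\frac12\tanh\frac t2\,\Bigl[\bigl(|x|-\sqrt2|g|\bigr)^2+\bigl(|y|-\sqrt2|g|\bigr)^2\Bigr]\Bigr).
$$

*With the prefactor, the series converges uniformly for $(x,y)\in\mathbb R^2$, $0<t\le T$ and bounded $g,\Delta,\epsilon$. Without the prefactor, it converges uniformly when $x$ and $y$ are also bounded.*

Formula (1) and its uniform convergence are the main theorem of Reyes-Bustos [1, Theorem 2.1], where the prefactor is called $K_0$.

### Earlier work

Reyes-Bustos and Wakayama [2] proved (1) for $\epsilon=0$. They write the $N$-th Trotter product as a sum of $2^N$ Gaussian integrals and evaluate these. They then rearrange the sum using Fourier analysis on $\mathbb Z_2^k$ and graph combinatorics, and pass to the limit through Riemann sums. The proof for general $\epsilon$ in [1] extends this method and quotes several of its steps from [2]. I know of no other published derivation of (1).

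Several related representations are known.

- For $\epsilon=0$, Hirokawa and Hiroshima [3] and Hiroshima and Shirai [4] give Feynman–Kac formulas for $e^{-tH}$, as expectations over an Ornstein–Uhlenbeck process and a Poisson process.
- Scheihing-Hitschfeld and Sepúlveda [5] use Trotter's formula to relate coherent-state amplitudes of the Rabi model to a long-range Ising model. The expansion in $\Delta$ becomes an expansion in the number of spin domains.
- Nakahama [6] expands special values of the spectral zeta function in $\Delta$, and computes the resulting traces in Fock space.

### What is new

The contribution of this note is the proof, together with the explicit bound $B_t$ that it yields. The key observation is Lemma 3: the long expressions $\Phi_n$ and $g^2t+Q_n$ are a linear form and a quadratic form in a single function with values $\pm1$. This identifies (1), term by term, with a Dyson series. The proof needs no Trotter limit, finite Fourier analysis, combinatorics or stochastic process. It also evaluates no Gaussian integral beyond the semigroup law for $M_t$.

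The tools are classical. The expansion is due to Dyson and, for semigroups, to Phillips [7]. Expanding in the spin-flip term is standard for the spin-boson model [8]. Lemma 2 is the imaginary-time form of Feynman's formula for the forced oscillator, and the idea of shifting by a classical path is his [9, Chapter 3]. We prove the forms of these results that we use.

## 2. The oscillator with a piecewise constant force

Fix $0=t_0<t_1<\dots<t_{n+1}=t$. Write $I_j=(t_j,t_{j+1})$, $\tau_j=t_{j+1}-t_j$ and $\langle f_1,f_2\rangle=\int_0^tf_1f_2\,dr$. For $r,r'\in[0,t]$ let

$$
m(r)=\frac{x\sinh(t-r)+y\sinh r}{\sinh t},
\qquad
G(r,r')=\frac{\sinh(\min(r,r'))\,\sinh(t-\max(r,r'))}{\sinh t}\ \ge 0 .
$$

Let $c$ be the step function equal to $c_j\in\mathbb R$ on $I_j$, and let $w=Gc=\int_0^tG(\cdot,r')c(r')\,dr'$. Explicitly,

$$
w(r)\sinh t=\sinh(t-r)\int_0^rc(r')\sinh r'\,dr'+\sinh r\int_r^tc(r')\sinh(t-r')\,dr' .
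\tag{2}
$$

Differentiating (2) shows that $w\in C^1[0,t]$ and that

$$
w(0)=w(t)=0,\qquad w''=w-c\ \text{ on each }I_j,\qquad xw'(0)-yw'(t)=\langle c,m\rangle .
\tag{3}
$$

**Lemma 2.** *The operator $U_c=e^{-\tau_0(h+c_0x)}e^{-\tau_1(h+c_1x)}\cdots e^{-\tau_n(h+c_nx)}$ has the kernel*

$$
M_t(x,y)\exp\Bigl(\tfrac12\langle c,Gc\rangle-\langle c,m\rangle\Bigr).
$$

*Proof.* By completing the square, $h+c_jx$ is the operator $h-c_j^2/2$ with $x$ replaced by $x+c_j$. So, with $x_0=x$ and $x_{n+1}=y$, the kernel of $U_c$ is

$$
e^{\langle c,c\rangle/2}\int_{\mathbb R^n}\prod_{j=0}^nM_{\tau_j}(x_j+c_j,\,x_{j+1}+c_j)\,dx_1\cdots dx_n .
\tag{4}
$$

We first record how $S_\tau$ behaves under translation. Suppose $v''=v$ on an interval $[p,q]$ of length $\tau$. Then $v(r)\sinh\tau=v(p)\sinh(q-r)+v(q)\sinh(r-p)$, so the gradient of $S_\tau$ at $V=(v(p),v(q))$ is $(-v'(p),v'(q))$. Every quadratic form satisfies $S(Z+V)=S(Z)+\nabla S(V)\cdot(Z+V/2)$. Hence

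$$
S_\tau\bigl(z+v(p),\,\tilde z+v(q)\bigr)=S_\tau(z,\tilde z)-v'(p)\bigl(z+\tfrac12v(p)\bigr)+v'(q)\bigl(\tilde z+\tfrac12v(q)\bigr).
\tag{5}
$$

Now substitute $x_j=z_j-w(t_j)$ in (4). By (3), we have $z_0=x$ and $z_{n+1}=y$, and the function $v=c_j-w$ solves $v''=v$ on $I_j$. So (5) turns the $j$-th factor of (4) into

$$
M_{\tau_j}(z_j,z_{j+1})\exp\Bigl(\beta_{j+1}-\beta_j+\tfrac12c_j\int_{I_j}w''\Bigr),
\qquad
\beta_j=w'(t_j)\bigl(z_j-\tfrac12w(t_j)\bigr).
$$

The $\beta_j$ telescope, and by (3) these exponents add up to

$$
yw'(t)-xw'(0)+\tfrac12\langle c,w-c\rangle
=-\langle c,m\rangle+\tfrac12\langle c,Gc\rangle-\tfrac12\langle c,c\rangle .
$$

This does not depend on $z_1,\dots,z_n$, and its last term cancels the prefactor in (4). The remaining integral of $\prod_jM_{\tau_j}(z_j,z_{j+1})$ equals $M_t(x,y)$ by the semigroup law. ∎

## 3. The two exponents

Let $\kappa$ be the step function equal to $(-1)^{n-j}$ on $I_j$.

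**Lemma 3.** *We have*

$$
\Phi_n=\langle\kappa,\sqrt2\,g\,m+\epsilon\rangle,
\qquad
g^2t+Q_n=g^2\langle\kappa,G\kappa\rangle .
\tag{6}
$$

*Moreover,*

$$
|\Phi_n|\le\sqrt2|g|\,(|x|+|y|)\tanh\frac t2+|\epsilon|t,
\qquad
Q_n\le-2g^2\tanh\frac t2 .
\tag{7}
$$

*Proof.* We use the identities $\tanh\frac t2=\frac{\cosh t-1}{\sinh t}$ and $\coth\frac t2=\frac{\cosh t+1}{\sinh t}$.

*The linear form.* For $F\in C^1[0,t]$, integration over each $I_j$ gives

$$
\langle\kappa,F'\rangle=F(t)+F(0)-2(1-\chi_n)F(0)-2\sum_{j=0}^n(-1)^{n-j}F(t_j).
\tag{8}
$$

Taking $F(r)=r$ gives $\langle\kappa,1\rangle=t+\eta_n$. Next take

$$
F(r)=-\frac{x\cosh(t-r)-y\cosh r}{\sinh t}.
$$

Then $F'=m$ and $F(t)+F(0)=-(x-y)\coth\frac t2$, so (8) gives $\sqrt2\,g\langle\kappa,m\rangle=\theta_n$. This proves the first identity in (6). The first bound in (7) follows from $\int_0^t|m|\le(|x|+|y|)\tanh\frac t2$.

*The quadratic form.* By (2),

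$$
(G1)(r)=1-\frac{\sinh r+\sinh(t-r)}{\sinh t},
\qquad\text{so}\qquad
\langle1,G1\rangle=t-2\tanh\frac t2 .
$$

On $I_j\times I_k$, the product $\kappa(r)\kappa(r')$ is $-1$ if $k-j$ is odd and $+1$ otherwise. Since $G$ is symmetric,

$$
\langle\kappa,G\kappa\rangle=t-2\tanh\frac t2-4\sum_{\substack{0\le j<k\le n\\k-j\text{ odd}}}G_{jk},
\tag{9}
$$

where, for $j<k$,

$$
G_{jk}=\iint_{I_j\times I_k}G=\frac{(\cosh t_{j+1}-\cosh t_j)\,(\cosh(t-t_k)-\cosh(t-t_{k+1}))}{\sinh t}.
$$

Multiply (9) by $g^2$. The terms with $k\le n-1$ form the second line in the definition of $\xi_n$. For the terms with $k=n$, use

$$
\sum_{\substack{0\le j<n\\n-j\text{ odd}}}(\cosh t_{j+1}-\cosh t_j)=\sum_{j=0}^n(-1)^{n-j}\cosh t_j-\chi_n .
$$

The result is

$$
g^2\langle\kappa,G\kappa\rangle=g^2t-2g^2\tanh\frac t2+4g^2\chi_n\frac{\cosh(t-t_n)-1}{\sinh t}+\xi_n .
$$

The right side is $g^2t+Q_n$, because $\tanh\frac t2+\frac{2\chi_n}{\sinh t}=(\coth\frac t2)^{(-1)^n}$. The second bound in (7) now follows from (9) and $G_{jk}\ge0$. ∎

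## 4. Proof of Theorem 1

**The expansion.** Write $H=H_0+\Delta\sigma_z$, where $H_0=h+(\sqrt2\,gx+\epsilon)\sigma_x$. For $s=\pm1$ let $u_s=(1,s)^{\mathsf T}$, so that $\sigma_xu_s=su_s$ and $\sigma_zu_s=u_{-s}$.

On functions $f(x)u_s$, the operator $H_0$ acts as the shifted oscillator $h+\sqrt2\,gsx+s\epsilon$. Thus $H_0$ and its bounded perturbation $H$ are self-adjoint on the same domain. Both are bounded below by $-C$, where $C=g^2+|\epsilon|+|\Delta|$.

Differentiating $e^{-rH_0}e^{-(t-r)H}$ in $r$ on this domain gives Duhamel's formula

$$
e^{-tH}=e^{-tH_0}-\Delta\int_0^te^{-rH_0}\sigma_z\,e^{-(t-r)H}\,dr ,
$$

where operator integrals are taken in the strong sense. Iterating it $N$ times leaves a remainder of norm at most $e^{Ct}(t|\Delta|)^N/N!$. After the substitution $t_j=t\mu_j$ we therefore have

$$
e^{-tH}=\sum_{n=0}^\infty(-t\Delta)^n\int_{\Sigma_n}D_n(\mu)\,d\mu,
\qquad
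D_n(\mu)=e^{-\tau_0H_0}\sigma_ze^{-\tau_1H_0}\cdots\sigma_ze^{-\tau_nH_0}.
\tag{10}
$$

We may assume that all $\tau_j>0$, since this excludes only a null set of $\mu$.

**The kernel of $D_n$.** Apply $D_n$ to $fu_s$, working from the right. Each $\sigma_z$ reverses the spin. So the factor $e^{-\tau_jH_0}$ meets the spin $(-1)^{n-j}s$, which is the value of $s\kappa$ on $I_j$. Hence

$$
D_n(fu_s)=e^{-s\epsilon\langle\kappa,1\rangle}\,(U_cf)\ \sigma_z^nu_s,
\qquad c=\sqrt2\,gs\kappa .
$$

By Lemma 2 and (6), the scalar operator $e^{-s\epsilon\langle\kappa,1\rangle}U_c$ has the kernel $e^{g^2t}M_t\,e^{Q_n-s\Phi_n}$. Since $e^{-s\Phi_n}u_s=e^{-\Phi_n\sigma_x}u_s$ and the vectors $u_{\pm1}$ span $\mathbb C^2$, the operator $(-1)^nD_n$ has the kernel

$$
e^{g^2t}M_t(x,y)\,e^{Q_n}\,(-\sigma_z)^ne^{-\Phi_n\sigma_x}.
\tag{11}
$$

The matrix here is the one in (1), because

$$
(-\sigma_z)^ne^{-\Phi_n\sigma_x}
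=\begin{pmatrix}(-1)^n&0\\0&1\end{pmatrix}
\begin{pmatrix}\cosh\Phi_n&-\sinh\Phi_n\\-\sinh\Phi_n&\cosh\Phi_n\end{pmatrix}.
$$

**Convergence.** This matrix has norm $e^{|\Phi_n|}$. Also $S_t(x,y)\ge\frac12(x^2+y^2)\tanh\frac t2$, since $2xy\le x^2+y^2$. Together with (7), these facts show that (11) has norm at most $B_t(x,y)$ for every $n$ and $\mu$. As $\Sigma_n$ has volume $1/n!$, the stated bound on the $n$-th term follows.

The function $tB_t(x,y)$ is bounded for $(x,y)\in\mathbb R^2$, $0<t\le T$ and bounded parameters. So the Weierstrass test, applied to the terms with $n\ge1$, gives uniform convergence there. Without the prefactor, (7) bounds the $n$-th term by

$$
e^{\sqrt2|g|(|x|+|y|)+|\epsilon|t}\,\frac{(t|\Delta|)^n}{n!},
$$

which gives the last assertion of the theorem. Each term is continuous in $(x,y,t)$ for $t>0$, and hence so is $K$.

Finally, $B_t\in L^2(\mathbb R^2)$. Take the matrix element of (10) between any two functions in $L^2(\mathbb R;\mathbb C^2)$ and insert (11). Fubini's theorem lets us move the sum over $n$ and the integral over $\mu$ inside the integral over $(x,y)$. Thus $K$ is the kernel of $e^{-tH}$. ∎

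## 5. By-products

**Gaussian decay.** Summing the bounds in Theorem 1 gives

$$
\|K(x,y,t)\|\le e^{t|\Delta|}B_t(x,y).
$$

This is an explicit form of [1, Proposition 2.2].

**More than two levels.** Lemma 2 allows arbitrary real $c_j$, so the argument is not tied to Pauli matrices. Let $A$ and $V$ be Hermitian $d\times d$ matrices, and let $P_\alpha$ be the spectral projection of $A$ for the eigenvalue $\alpha$. Then $h+xA+V$ has the heat kernel

$$
M_t(x,y)\sum_{n=0}^\infty(-t)^n\sum_{c_0,\dots,c_n\in\operatorname{spec}A}
P_{c_0}VP_{c_1}\cdots VP_{c_n}\int_{\Sigma_n}e^{\frac12\langle c,Gc\rangle-\langle c,m\rangle}\,d\mu .
$$

To see this, use (10) with $H_0=h+xA$ and with $V$ in place of $\Delta\sigma_z$. Insert $e^{-\tau H_0}=\sum_\alpha e^{-\tau(h+\alpha x)}P_\alpha$ and apply Lemma 2. Since $\langle1,G1\rangle\le t$ and $\int_0^t|m|\le|x|+|y|$, the $n$-th term is dominated by

$$
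\frac{d^{\,n+1}(t\|V\|)^n}{n!}\,M_t(x,y)\,e^{\|A\|(|x|+|y|)+t\|A\|^2/2}.
$$

For each $t>0$ this gives uniform convergence on $\mathbb R^2$ and justifies the interchanges as before. The single-mode Dicke model is a special case.
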